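\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sb}{\overline\Sigma}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Weak solutions to the FENE dumbbell model]{A short proof of global existence of weak solutions to the FENE dumbbell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

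\begin{abstract}
The FENE dumbbell model couples the Navier--Stokes equations to a Fokker--Planck equation that has no diffusion in the space variable. We give a short proof of Masmoudi's theorem that it has global weak solutions. Along one fluid trajectory, the polymer stress is a function of the history of the velocity gradient. We show that this function is monotone up to an arbitrarily small error and a Volterra term. The local energy identity for the Stokes system and Gronwall's lemma then identify the limit of the stress. The proof needs only finite free energy and a bounded polymer density, so the additional ``$\log^2$'' assumption on the data is not required for existence. When that assumption is made, we recover the corresponding bound on the solution.
\end{abstract}

\maketitle

\section{Introduction}

In the FENE (Finite Extensible Nonlinear Elastic) description of a dilute polymer solution, a molecule is reduced to its end-to-end vector $R$, which stays in a ball. The flow carries and stretches the molecules, and they act back on the flow through an elastic stress; see \cite{BCAH}. The free energy controls the velocity gradient $\nabla u$ in $L^2$ and gives no regularity in $x$ for the polymer distribution $\psi$. The stretching term $\nabla u\,R\,\psi$ is therefore a product of two factors for which only weak compactness is available.

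Local solutions were constructed, under various conditions, in \cite{Renardy,JLL,M08}. Global weak solutions were obtained by Lions and Masmoudi \cite{LM07} for the co-rotational model, following their work on Oldroyd fluids \cite{LM00}, and by Barrett and S\"uli \cite{BS} when diffusion in $x$ is added. The full model was solved by Masmoudi \cite{M13}. He propagates the defect of strong convergence of $(h\log h)^{1/2}$, where $h$ is a shift of the ratio of $\psi$ to its equilibrium. This requires a family of Hardy inequalities, a weighted Sobolev inequality, an additional $\log^2$ estimate, a renormalizing factor and a delicate computation with Young measures. He asks whether the $\log^2$ bound can be dispensed with. (Our comparisons refer to the arXiv version of \cite{M13}.)

We use none of these tools, and we never pass to the limit in the stretching term. Instead we solve the Fokker--Planck equation along each trajectory. If $A(t)$ is the velocity gradient seen by a particle, the resulting stress is a function $S[A](t)$. The main point is the inequality
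\begin{equation}\label{intro}
-\int_0^t G:\big(S[A+G]-S[A]\big)\,ds\le \eps\int_0^t|G|^2ds+\Lambda\int_0^t\!\!\int_0^s|G|^2\,ds'ds ,
\end{equation}
where $\eps>0$ is arbitrary and $\Lambda$ \emph{does not depend on $G$}. For large $G$ it follows from the entropy inequality, and for bounded $G$ from a Lipschitz estimate. When $G$ is the oscillating part of the gradients of approximate solutions, the momentum equation bounds the left side of \eqref{intro} from below by $\nu\int|G|^2$, on average and in the limit. Gronwall's lemma then rules out oscillations. The scheme is in the spirit of Minty's monotonicity method \cite{Minty}.

Several ingredients come from earlier work. The use of the local energy identity for a Stokes part of the velocity, and of Gronwall's lemma along characteristics, is due to \cite{LM00,M13}. Our Lemma \ref{stokes} is a variant of that step. A form of it with biting limits was proved by Bul\'i\v cek, Los and M\'alek \cite{BLM} for the Giesekus model; see also \cite{BLW}. The $\log^2$ functional is Masmoudi's. Recently Peng \cite{Peng} solved a Fokker--Planck equation along DiPerna--Lions trajectories in order to add internal states to the solutions of \cite{M13}. He also proved a relative entropy stability estimate, which gives compactness when the viscous dissipation is assumed to have no defect. We have not found \eqref{intro}, or an existence proof based on it, in the literature.

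\subsection{The FENE model}
Let $D\ge2$ and let $\Omega$ be a bounded domain of $\R^D$, the torus $\T^D$, or $\R^D$. No regularity of $\partial\Omega$ is needed. Let $B$ be the unit ball of $\R^D$, and fix $\nu>0$ and $k>0$. The system is
\begin{equation}\label{fene}
\left\{\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=\dv\tau,\qquad \dv u=0,\\
&\partial_t\psi+u\cdot\nabla\psi=\dv_R\big[-\nabla u\,R\,\psi+\nabla_R\psi+\psi\nabla\U\big],\\
&\tau=\int_B \nabla\U\otimes R\;\psi\,dR,\qquad \U(R)=-k\log(1-|R|^2).
\end{aligned}\right.
\end{equation}
Here $u=0$ on $\partial\Omega$, the flux in brackets has no normal component on $\partial B$, and $(\nabla u)_{ij}=\partial_ju_i$. We write
\[
\psi_\infty=\frac{e^{-\U}}{\int_Be^{-\U}dR},\qquad dm=\psi_\infty\,dR,\qquad \psi=h\psi_\infty ,
\]
so that $\nabla_R\psi+\psi\nabla\U=\psi_\infty\nabla_Rh$. Integrals against $dm$ are over $B$. The mass, entropy and Fisher information of a function $h\ge0$ on $B$ are
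\[
\rho=\int h\,dm,\qquad \E(h)=\int h\log\frac h\rho\,dm\ge0,\qquad
\I(h)=\int_{\{h>0\}}\frac{|\nabla h|^2}{h}\,dm=4\int|\nabla\sqrt h|^2dm .
\]

\section{Statement of the results}

Let $\X=\T^D$ in the periodic case and $\X=\R^D$ otherwise. Functions on $\Omega$ are extended by zero to $\X$. We denote by $L^2_\sigma(\Omega)$ and $H^1_\sigma(\Omega)$ the closures in $L^2$ and $H^1$ of the divergence free fields in $C_c^\infty(\Omega)$.

A \emph{global weak solution} of \eqref{fene} is a pair $(u,\psi)$ with the following properties. The velocity $u$ is weakly continuous in time with values in $L^2_\sigma(\Omega)$, and lies in $L^2(0,T;H^1_\sigma(\Omega))$ for all $T$. The function $\psi=h\psi_\infty$ is nonnegative, its mass $\rho(t,x)$ is bounded, and $\int_B(|\nabla_R\psi|+|\nabla\U|\psi)\,dR$ is locally integrable on $[0,\infty)\times\X$. Finally,
\begin{gather}
\int_0^\infty\!\!\int_\Omega \big[u\cdot\partial_tw+(u\otimes u-\nu\nabla u-\tau):\nabla w\big]+\int_\Omega u_0\cdot w(0)=0,\label{weak-u}\\
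\int_0^\infty\!\!\int_\Omega\int\big[h(\partial_t\varphi+u\cdot\nabla_x\varphi)+(h\,\nabla u\,R-\nabla_Rh)\cdot\nabla_R\varphi\big]dm+\int_\Omega\int h_0\,\varphi(0)\,dm=0\label{weak-h}
\end{gather}
for all divergence free $w\in C_c^\infty([0,\infty)\times\Omega)$ and all $\varphi\in C^1_c([0,\infty)\times\X\times\overline B)$.

To state the $\log^2$ bound, fix any $a>1$ and set
\begin{gather*}
\Phi(s)=s(\log^2s-2\log s+2),\qquad N(h)=\Big(\int\Phi(h+a)\,dm\Big)^{1/2},\\
\D(h)=\int|\nabla\sqrt{h+a}|^2\log(h+a)\,dm .
\end{gather*}

\begin{theo}\label{main}
Let $u_0\in L^2_\sigma(\Omega)$ and $\psi_0=h_0\psi_\infty\ge0$. Assume that
\[
\rho_0=\int_B\psi_0\,dR\in L^\infty(\Omega),\qquad \E_0=\int_\Omega\E(h_0)\,dx<\infty .
\]

{\rm(i)} System \eqref{fene} has a global weak solution such that, for every $t\ge0$,
\begin{equation}\label{free}
\int_\Omega\Big[\frac{|u(t)|^2}2+\E(h(t))\Big]dx+\int_0^t\!\!\int_\Omega\big[\nu|\nabla u|^2+\I(h)\big]\,dx\,ds\le\int_\Omega\frac{|u_0|^2}2\,dx+\E_0 .
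\end{equation}

{\rm(ii)} Assume in addition that
\begin{equation}\label{ini-log2}
\int_\Omega\frac{\ell_0}{1+\sqrt{\ell_0}}\,dx<\infty,\qquad\text{where}\quad \ell_0=\int_B\psi_0\log^2\frac{\psi_0}{\rho_0\psi_\infty}\,dR .
\end{equation}
Then the same solution satisfies, for every $T>0$,
\begin{equation}\label{log2}
\sup_{0\le t\le T}\int_KN(h(t))\,dx+\int_0^T\!\!\int_K\frac{\D(h)}{N(h)}\,dx\,dt<\infty .
\end{equation}
Here $K=\Omega$ if $\Omega$ is bounded or the torus, and $K$ is any compact set if $\Omega=\R^D$.
\end{theo}

\begin{rem}
1) By \eqref{free}, we have $u\in L^\infty(\R_+;L^2)\cap L^2(\R_+;\dot H^1)$, the ratio $\psi/(\rho\psi_\infty)$ is bounded in time in $L\log L(\rho\psi_\infty\,dR\,dx)$, and $\sqrt{\psi/\psi_\infty}\in L^2(\R_+\times\Omega;\dot H^1_R(\psi_\infty dR))$. So (i) and (ii) together contain the main theorem of \cite{M13}. Part (i) alone shows that \eqref{ini-log2} is not needed for existence.

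2) If $u_0\in L^2$ is divergence free but does not satisfy the boundary condition implicit in $L^2_\sigma$, we replace it by its projection on $L^2_\sigma$. This leaves \eqref{weak-u} unchanged and decreases the right side of \eqref{free}.
\end{rem}

Section \ref{s-prel} collects some elementary lemmas and the two classical results we rely on besides standard functional analysis. In Section \ref{s-apriori} we study the Fokker--Planck equation along a trajectory and prove \eqref{intro}. Section \ref{s-comp} passes to the limit in a sequence of approximate solutions, and Section \ref{s-app} constructs that sequence.

\section{Preliminaries}\label{s-prel}

\subsection{Control of the stress tensor}
Let $\HH=L^2(m)$, with norm $\|\cdot\|$, and let $\V=\{h\in H^1_{loc}(B):h,\nabla h\in \HH\}$. We set
\[
S(h)=\int\nabla h\otimes R\;dm,\qquad\text{so that}\qquad A:S(h)=\int AR\cdot\nabla h\,dm
\]
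for every matrix $A$. For $h\ge0$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{S-I}
|S(h)|^2\le\Big(\int|\nabla h|\,dm\Big)^2\le\rho\,\I(h).
\end{equation}
The next lemma is standard; compare \cite{BS}.

\begin{lem}\label{stress}
{\rm(a)} If $h\ge0$ and $h,\nabla h\in L^1(m)$, then
\[
\int|\nabla\U|\,h\,dm\le C\int(h+|\nabla h|)\,dm,\qquad \int\nabla\U\otimes R\;h\,dm=\rho\,{\rm Id}+S(h).
\]
{\rm(b)} The embedding $\V\subset\HH$ is compact.

\noindent{\rm(c)} For every $\eta>0$ there is $C_\eta$ such that $|S(z)|^2\le\eta\|\nabla z\|^2+C_\eta\|z\|^2$ for all $z\in\V$.
\end{lem}

\begin{proof}
The function $(\psi_\infty-\delta)_+$ is Lipschitz and compactly supported in $B$. Integrating by parts,
\[
\int_{\{\psi_\infty>\delta\}}\nabla\U\otimes R\;h\,dm=\int_B(h\,{\rm Id}+\nabla h\otimes R)(\psi_\infty-\delta)_+\,dR .
\]
Take the trace, note that $R\cdot\nabla\U\ge0$ and $|\nabla\U|\le R\cdot\nabla\U+k$, and let $\delta\to0$. This gives the bound in (a). The identity follows by dominated convergence.

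Applied to $z^2$, the bound gives $\int|\nabla\U|z^2dm\le C\|z\|_\V^2$. Since $|\nabla\U|\to\infty$ at $\partial B$, Rellich's theorem on smaller balls proves (b).

For (c), choose $\chi\in C_c^\infty(B)$ with $2\|1-\chi\|^2\le\eta$. Split the integrand of $S(z)$ with $1=(1-\chi)+\chi$, and integrate by parts in the second term.
\end{proof}

\subsection{Removing concentrations}
We say that a sequence converges \emph{locally in measure} if it converges in measure on each set of finite measure. For a sequence bounded in $L^2$, this implies convergence in $L^1$ on such sets, and weak convergence in $L^2$. A bounded sequence $\xi_n$ in $L^2$ \emph{does not concentrate} if
\[
\lim_{\lambda\to\infty}\sup_n\int_{\{|\xi_n|>\lambda\}}|\xi_n|^2=0 .
\]
Part (a) below is a well-known form of Chacon's biting lemma \cite{BM,FMP}.

\begin{lem}\label{bite}
Let $\xi_n$ and $\eta_n$ be bounded in $L^2$.

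{\rm(a)} Along a subsequence, there are sets $Z_n$ with $|Z_n|\to0$ such that $\xi_n\one_{Z_n^c}$ does not concentrate.

{\rm(b)} If $\xi_n$ does not concentrate and $\eta_n\to0$ in measure on a set $E$ of finite measure, then $\int_E|\xi_n||\eta_n|\to0$.
\end{lem}

\begin{proof}
(a) After a diagonal extraction, $c_l=\lim_n\int_{\{|\xi_n|\le l\}}|\xi_n|^2$ exists for each integer $l$, and $c_l$ increases to some $c<\infty$. Extract again so that $\int_{\{|\xi_n|\le n\}}|\xi_n|^2\le c+1/n$, and put $Z_n=\{|\xi_n|>n\}$. Then $|Z_n|\le C/n^2$ and
\[
\limsup_n\int_{\{l<|\xi_n|\le n\}}|\xi_n|^2\le c-c_l .
\]
The integral decreases in $l$ and vanishes for $l\ge n$, so it tends to $0$ as $l\to\infty$ uniformly in $n$.

(b) The integral is at most $\lambda\|\eta_n\|_{L^1(E)}+\|\xi_n\one_{\{|\xi_n|>\lambda\}}\|_{L^2}\|\eta_n\|_{L^2}$.
\end{proof}

\subsection{Flows}
We use the following results of DiPerna and Lions \cite{DL}. For stability in this form, see also \cite{BC}.

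\begin{prop}\label{flow}
A divergence free field $v\in L^2(0,T;H^1(\X))$ has a flow $X_v$, unique up to null sets, with these properties. For a.e.\ $y$, the curve $X_v(\cdot,y)$ is an absolutely continuous solution of $\dot X=v(t,X)$, $X(0)=y$. For every $t$, the map $X_v(t,\cdot)$ is a.e.\ invertible and preserves Lebesgue measure. For $f_0\in L^\infty$, the only bounded solution of $\partial_tf+\dv(vf)=0$ with datum $f_0$ is $f_0\circ X_v(t,\cdot)^{-1}$.

If divergence free fields $v_n$ are bounded in $L^2(0,T;H^1(\X))$ and converge to $v$ in $L^2(0,T;L^2_{loc}(\X))$, then $X_{v_n}\to X_v$ locally in measure on $(0,T)\times\X$.
\end{prop}

If $v=0$ a.e.\ outside $\Omega$, then $\one_\Omega$ is a stationary solution of the transport equation, so the flow leaves $\Omega$ invariant up to null sets.

The passage to Lagrangian coordinates,
\[
(L_vF)(t,y)=F(t,X_v(t,y)),
\]
is a unitary operator on $L^2((0,T)\times\X)$. For $v_n\to v$ as in the proposition,
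\begin{equation}\label{Lconv}
L_{v_n}\to L_v\quad\text{and}\quad L_{v_n}^{-1}\to L_v^{-1}\quad\text{strongly.}
\end{equation}
Indeed, if $F$ is continuous with compact support, then $L_{v_n}F\to L_vF$ locally in measure and the $L^2$ norms are equal, so the convergence holds in $L^2$. Density gives the first claim, and unitarity gives the second. Taking adjoints, $F_n\wto F$ implies $L_{v_n}F_n\wto L_vF$ and $L_{v_n}^{-1}F_n\wto L_v^{-1}F$.

\subsection{The Stokes system}
Let $1<q<\infty$ and let $F\in L^q((0,T)\times\X)$ be matrix valued. The problem
\[
\partial_tw-\nu\Delta w+\nabla\pi=\dv F,\qquad\dv w=0,\qquad w(0)=0\qquad\text{on }\X
\]
has a solution $w=\mathcal KF$, linear in $F$, with
\begin{equation}\label{maxreg}
\|w\|_{L^q(0,T;W^{1,q})}+\|\pi\|_{L^q}\le C_{q,T}\|F\|_{L^q}.
\end{equation}
This is maximal regularity for the heat equation combined with the $L^q$ bound for Riesz transforms; see \cite{LR}. We never need such an estimate on a domain with boundary.

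\section{A priori estimates}\label{s-apriori}

Fix $T>0$, and write $\|\cdot\|_t$ for the norm of $L^2(0,t)$. Until Section \ref{s-space} there is no variable $x$. Given a matrix valued $A\in L^2(0,T)$, we study
\begin{equation}\label{FP}
\frac d{dt}\int h\varphi\,dm=\int(hAR-\nabla h)\cdot\nabla\varphi\,dm,\qquad h(0)=h_0 ,
\end{equation}
for test functions $\varphi=\varphi(R)$.

\subsection{Square integrable data}
Let $h_0\in\HH$ and take test functions in $\V$. The basic estimate is
\[
\frac d{dt}\|h\|^2+\|\nabla h\|^2\le|A|^2\|h\|^2 .
\]
With it, Galerkin's method gives a unique solution
\[
h\in L^2(0,T;\V)\cap H^1(0,T;\V')\subset C([0,T];\HH).
\]
In this class the chain rule holds for functions of one or several solutions that have a Lipschitz gradient, as one sees by mollifying in time. Testing with $1$ shows that the mass is conserved. Testing with $h_-$ shows that $h\ge0$ if $h_0\ge0$.

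Let $h'$ be a solution for the matrix $A'=A+G$. Then $z=h'-h$ satisfies
\[
\frac d{dt}\|z\|^2+\|\nabla z\|^2\le2|A'|^2\|z\|^2+2|G|^2\|h\|^2 .
\]
So $h$ depends continuously on $(A,h_0)\in L^2\times\HH$. If the initial data agree and $\|A\|_t,\|A'\|_t\le r$, we get
\begin{equation}\label{L2diff}
\|z(t)\|^2+\int_0^t\|\nabla z\|^2\le2e^{3r^2}\|h_0\|^2\,\|G\|_t^2 .
\end{equation}

\subsection{Free energy}
From now on $h_0\ge0$. Apply the chain rule to $(h+\delta)\log(h+\delta)$ and let $\delta\to0$. This gives
\begin{equation}\label{ent}
\E(h(t))+\int_0^t\I(h)\le\E(h_0)+\int_0^tA:S(h).
\end{equation}
By \eqref{S-I}, it follows that
\begin{equation}\label{fisher}
\int_0^t\I(h)\le2\E(h_0)+\rho\|A\|_t^2 .
\end{equation}

The next lemma shows that data of small mass contribute little to the Lipschitz constant of the stress. Its proof uses Le Cam's distance \cite{LC} between the two solutions.

\begin{lem}\label{lecam}
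Let $h$ and $h'$ be the solutions for $A$ and $A'=A+G$ with the same datum $0\le h_0\in\HH$, of mass $\rho$. Then
\[
\|S(h')-S(h)\|_t^2\le2\rho\Big(2\rho+\int_0^t\big[\I(h)+\I(h')\big]\Big)\|G\|_t^2 .
\]
\end{lem}

\begin{proof}
For $0<\delta<1$, put $\sigma=h+h'+\delta$ and $\theta=(h'-h)/\sigma$. The partial derivatives of $\sigma\theta^2$ with respect to $h'$ and $h$ are $2\theta-\theta^2$ and $-2\theta-\theta^2$. They are Lipschitz for $h,h'\ge0$. Moreover
\[
(1-\theta)\nabla h'-(1+\theta)\nabla h=\sigma\nabla\theta .
\]
The chain rule therefore gives
\[
\frac d{dt}\int\sigma\theta^2dm+2\int\sigma|\nabla\theta|^2dm=2\int c\cdot\nabla\theta\,dm,
\]
where
\[
c=(1-\theta)h'A'R-(1+\theta)hAR=\frac{2hh'}\sigma\,GR+\frac\delta\sigma\,(h'A'-hA)R .
\]
We have $|c|\le\frac12\sigma|G|+\delta(|A|+|A'|)$ and $2c\cdot\nabla\theta\le\sigma|\nabla\theta|^2+|c|^2/\sigma$. Since $\sigma\ge\delta$ and $\int\sigma\,dm=2\rho+\delta$, we obtain for $s\le t$
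\[
\int\sigma\theta^2(s)\,dm+\int_0^s\!\!\int\sigma|\nabla\theta|^2dm\le\rho\|G\|_t^2+O(\delta).
\]
On the other hand, $\nabla(h'-h)=\sigma\nabla\theta+\theta\nabla\sigma$ and $\int|\nabla\sigma|^2\sigma^{-1}dm\le\I(h)+\I(h')$. By Cauchy--Schwarz,
\[
|S(h')-S(h)|^2\le2(2\rho+\delta)\int\sigma|\nabla\theta|^2dm+2\big[\I(h)+\I(h')\big]\int\sigma\theta^2dm .
\]
Integrate in time and let $\delta\to0$.
\end{proof}

We now allow data of finite entropy. Set
\[
[h_0]=\int h_0\log(e+h_0)\,dm ,
\]
and suppose that $[h_0]\le r$ and $\|A\|_T\le r$. For $j\ge2$, let $h^j$ be the solution with datum $\min(h_0,j)$. For $l>j$, the difference $h^l-h^j$ is a nonnegative solution. Its datum has mass at most $r/\log j$ and entropy at most $r+1$. By \eqref{S-I} and \eqref{fisher},
\begin{equation}\label{tail}
\sup_{t\le T}\int(h^l-h^j)\,dm+\int_0^T\Big(\int|\nabla(h^l-h^j)|\,dm\Big)^2dt\le\frac{C_r}{\log j}.
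\end{equation}
Hence $h^j$ increases to a limit $h$ in $C([0,T];L^1(m))$, and $\nabla h^j\to\nabla h$ in $L^2(0,T;L^1(m))$.

We call this limit \emph{the} solution of \eqref{FP}, and we write $S[A]=S(h)$, leaving $h_0$ implicit. It satisfies \eqref{FP} for $\varphi\in C^1(\overline B)$ and conserves mass. It satisfies \eqref{ent} by Fatou's lemma, and hence \eqref{fisher}. Its restriction to $[0,t]$ depends only on the restriction of $A$. As a pointwise limit of continuous maps, it is a Borel function of $(A,h_0)$.

\subsection{Almost monotonicity of the stress}

\begin{lem}\label{dep}
Let $[h_0]\le r$.

{\rm(a)} If $A_n\wto A$ weakly in $L^2(0,T)$, then $S[A_n]\to S[A]$ strongly in $L^2(0,T)$.

{\rm(b)} For every $\eps>0$ there is $\Lambda=\Lambda(r,\eps)$ such that, whenever $\|A\|_t\le r$ and $\|A+G\|_t\le r$,
\[
\|S[A+G]-S[A]\|_t^2\le\eps\|G\|_t^2+\Lambda\int_0^t\|G\|_s^2\,ds .
\]
\end{lem}

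\begin{proof}
Let $S^j[A]$ be the stress for the datum $\min(h_0,j)$.

(a) By \eqref{tail}, $S^j\to S$ uniformly on bounded subsets of $L^2(0,T)$. So we may assume that $h_0$ is bounded. The solutions $h_n$ are then bounded in $L^2(0,T;\V)\cap H^1(0,T;\V')$. By Lemma \ref{stress}(b) and the Aubin--Lions lemma, they are relatively compact in $L^2(0,T;\HH)$. Every limit point solves \eqref{FP} for $A$, so $h_n\to h$ in that space. Lemma \ref{stress}(c) gives the claim.

(b) Apply Lemma \ref{lecam} and \eqref{fisher} to the datum $\min(h_0,l)-\min(h_0,j)$, and let $l\to\infty$. This gives
\[
\big\|(S-S^j)[A+G]-(S-S^j)[A]\big\|_t^2\le\frac{C_r}{\log j}\,\|G\|_t^2 .
\]
Lemma \ref{stress}(c) and \eqref{L2diff} give
\[
\big\|S^j[A+G]-S^j[A]\big\|_t^2\le2e^{3r^2}j^2\Big(\eta\|G\|_t^2+C_\eta\int_0^t\|G\|_s^2\,ds\Big).
\]
Choose first $j$ large, then $\eta$ small.
\end{proof}

We can now prove \eqref{intro}. No bound on $G$ is assumed.

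\begin{prop}\label{mono}
For all $r,\eps>0$ there is $\Lambda=\Lambda(r,\eps)$ with the following property. If $[h_0]\le r$ and $\|A\|_T\le r$, then for every $G\in L^2(0,T)$ and every $t\le T$,
\begin{equation}\label{mono-eq}
-\int_0^tG:\big(S[A+G]-S[A]\big)\le\eps\|G\|_t^2+\Lambda\int_0^t\|G\|_s^2\,ds .
\end{equation}
\end{prop}

\begin{proof}
Let $h'$ be the solution for $A'=A+G$, and write $S=S[A]$ and $S'=S[A']$. The left side of \eqref{mono-eq} equals
\[
-\int_0^tA':S'+\int_0^tA:S'+\int_0^tG:S .
\]
By \eqref{ent}, the first term is at most $\E(h_0)-\int_0^t\I(h')$. By \eqref{S-I}, the second is at most $\int_0^t\I(h')+\frac\rho4\|A\|_t^2$. The third is at most $\frac\eps2\|G\|_t^2+\frac1{2\eps}\|S\|_t^2$, and $\|S\|_t\le C_r$ by \eqref{S-I} and \eqref{fisher}. So the sum is at most
\[
c+\frac\eps2\|G\|_t^2,\qquad c=c(r,\eps).
\]
This proves \eqref{mono-eq} when $\eps\|G\|_t^2\ge2c$.

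Otherwise $\|A'\|_t\le r'=r+(2c/\eps)^{1/2}$. We then bound the left side of \eqref{mono-eq} by $\frac\eps2\|G\|_t^2+\frac1{2\eps}\|S'-S\|_t^2$, and apply Lemma \ref{dep}(b) with $r'$ and $\eps^2$.
\end{proof}

\subsection{The $\log^2$ estimate}
This estimate serves only for part (ii) of the theorem.

\begin{lem}\label{log2-lem}
If $N(h_0)<\infty$, then for all $t\le T$,
\[
N(h(t))+2\int_0^t\frac{\D(h)}{N(h)}\le N(h_0)+(\rho+a)^{1/2}\|A\|_t^2 .
\]
\end{lem}

\begin{proof}
Suppose first that $h_0$ is bounded, and put $\tilde h=h+a$. For $s\ge1$ we have $\Phi'(s)=\log^2s$, $\Phi''(s)=2s^{-1}\log s$ and $\Phi(s)\ge\max(2,\frac12s\log^2s)$. In particular $\int\Phi''(\tilde h)|\nabla h|^2dm=8\D$. The chain rule and Young's inequality give
\[
\frac d{dt}N^2+8\D=\int\Phi''(\tilde h)\,h\,AR\cdot\nabla h\,dm\le4\D+|A|^2\int\tilde h\log\tilde h\,dm .
\]
By Cauchy--Schwarz, the last integral is at most $(2(\rho+a))^{1/2}N$. Divide by $2N$ and integrate. For general $h_0$, apply this to $h^j$. Since $N(h^j)$ increases to $N(h)$, Fatou's lemma concludes the proof.
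\end{proof}

\subsection{Dependence on the space variable}\label{s-space}
Let $h_0=h_0(y,R)$ now be the datum of Theorem \ref{main}, and put $\bar\rho=\|\rho_0\|_{L^\infty}$. Note that $[h_0(y)]<\infty$ for a.e.\ $y$.

Given $A\in L^2((0,T)\times\X)$, we solve \eqref{FP} for a.e.\ $y$ with matrix $A(\cdot,y)$ and datum $h_0(y)$. We call the solution $h[A](t,y,R)$ and its stress $S[A](t,y)$. Both vanish for $y\notin\Omega$. By \eqref{S-I}, \eqref{fisher} and \eqref{ent},
\begin{gather}
\|S[A]\|_{L^2}^2\le\bar\rho\,\big(2\E_0+\bar\rho\|A\|_{L^2}^2\big),\label{SL2}\\
W_t[A](y):=\E(h_0(y))+\int_0^tA:S[A]\,ds\ \ge\ \E(h[A](t,y))+\int_0^t\I(h[A])\,ds\ \ge\ 0 .\label{W}
\end{gather}

\begin{lem}\label{transfer}
Let $A^n$ and $\tilde A^n$ be bounded in $L^2((0,T)\times\X)$, and suppose that $A^n-\tilde A^n\to0$ locally in measure on $(0,T)\times\Omega$. Then
\[
d_n(y)=\|S[A^n](\cdot,y)-S[\tilde A^n](\cdot,y)\|_T
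\]
tends to $0$ locally in measure on $\X$. In particular $S[A^n]-S[\tilde A^n]\to0$ locally in measure on $(0,T)\times\X$.
\end{lem}

\begin{proof}
It suffices to argue along a subsequence of any given subsequence. So we may assume that $A^n(\cdot,y)-\tilde A^n(\cdot,y)\to0$ in $L^1(0,T)$ for a.e.\ $y\in\Omega$. Fix $\lambda>0$ and let
\[
Y_n=\{y:\|A^n(\cdot,y)\|_T+\|\tilde A^n(\cdot,y)\|_T\le\lambda\}.
\]
Along any sequence of indices with $y\in Y_n$, we can extract so that $A^n(\cdot,y)$ and $\tilde A^n(\cdot,y)$ converge weakly in $L^2(0,T)$, necessarily to the same limit. Lemma \ref{dep}(a) therefore shows that $d_n\one_{Y_n}\to0$ a.e. Finally $|\X\setminus Y_n|\le C/\lambda^2$, and $\lambda$ is arbitrary.
\end{proof}

For a divergence free $v\in L^2(0,T;H^1(\X))$, we define the polymer distribution and the stress \emph{driven by} $v$:
\begin{equation}\label{driven}
h_v=L_v^{-1}\,h[L_v\nabla v],\qquad \Sigma_v=S(h_v)=L_v^{-1}\,S[L_v\nabla v].
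\end{equation}
The pair $(v,h_v)$ satisfies \eqref{weak-h} on $[0,T)\times\X\times B$. To see this, test \eqref{FP} for a.e.\ $y$ with $\varphi(t,X_v(t,y),R)$. This function is absolutely continuous in $t$, with derivative $L_v(\partial_t\varphi+v\cdot\nabla_x\varphi)$. Then integrate in $y$ and change variables. All terms are integrable, because the mass is at most $\bar\rho$ and $\int|\nabla_Rh_v|\,dm\in L^2((0,T)\times\X)$.

By Lemma \ref{stress}(a), the tensor $\tau$ associated with $h_v$ is $\rho\,{\rm Id}+\Sigma_v$, and its first term does not contribute to \eqref{weak-u}. Our task is thus to find $u$ solving the Navier--Stokes equations with force $\dv\Sigma_u$.

\section{Weak compactness}\label{s-comp}

Let $J_n$ be convolution in $x$ with $n^D\zeta(nx)$, where $\zeta\in C_c^\infty(\R^D)$ is even, nonnegative and has integral $1$. Let $\Omega_n=\Omega\cap\{|x|<n\}$, or $\Omega_n=\T^D$ in the periodic case. Let $u_0^n$ be the projection of $u_0$ on $L^2_\sigma(\Omega_n)$, so that $u_0^n\to u_0$ in $L^2$. In Section \ref{s-app} we construct
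\[
u^n\in L^2(0,n;H^1_\sigma(\Omega_n))\cap H^1(0,n;H^1_\sigma(\Omega_n)')
\]
with $u^n(0)=u_0^n$, solving
\begin{equation}\label{app}
\partial_tu^n+\dv(u^n\otimes v^n)-\nu\Delta u^n+\nabla p^n=\dv J_n\Sigma^n,\qquad v^n=J_nu^n,\quad\Sigma^n=\Sigma_{v^n},
\end{equation}
against test fields in $H^1_\sigma(\Omega_n)$. The datum $h_0$ is not regularized. We write $L_n=L_{v^n}$ and $A^n=L_n\nabla v^n$, so that $L_n\Sigma^n=S[A^n]$.

Test \eqref{app} with $u^n$. Since $\int J_n\Sigma^n:\nabla u^n\,dx=\int A^n:S[A^n]\,dy$, we get
\begin{equation}\label{energy-n}
\frac12\|u^n(t)\|_{L^2}^2+\nu\int_0^t\|\nabla u^n\|_{L^2}^2+\int_\Omega W_t[A^n]\,dy=\frac12\|u_0^n\|_{L^2}^2+\E_0 .
\end{equation}
By \eqref{W} and \eqref{SL2}, $u^n$ is bounded in $L^\infty_tL^2_x$, and $\nabla u^n$ and $\Sigma^n$ are bounded in $L^2_{t,x}$.

We extract a subsequence as for Leray solutions. For each divergence free $w\in C_c^\infty(\Omega)$, the functions $t\mapsto\int u^n\cdot w$ are equicontinuous for large $n$. So we may assume that $u^n(t)\wto u(t)$ in $L^2$ for every $t\ge0$, with $u$ weakly continuous, and that for every $T$,
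\[
u^n\wto u\ \text{ in }L^2(0,T;H^1_\sigma(\Omega)),\qquad\Sigma^n\wto\Sb\ \text{ in }L^2((0,T)\times\X).
\]
For fixed $l$, we have $J_lu^n\to J_lu$ pointwise and boundedly, while $\|u^n-J_lu^n\|_{L^2}\le Cl^{-1}\|\nabla u^n\|_{L^2}$. Hence $u^n$ and $v^n$ converge to $u$ in $L^2(0,T;L^2_{loc}(\X))$. They are bounded in $L^{2+4/D}((0,T)\times\X)$ by the Gagliardo--Nirenberg inequality, so
\begin{equation}\label{conv}
u^n\otimes v^n\to u\otimes u\quad\text{in }L^q(0,T;L^q_{loc}(\X)),\qquad q=1+\frac1D<2 .
\end{equation}
Thus \eqref{weak-u} holds with $\Sb$ in place of $\tau$. It remains to show that $\Sb=\Sigma_u$.

Fix $T$, and put $Q=(0,T)\times\Omega$, $L=L_u$ and $A=L\nabla u$. By \eqref{Lconv}, $L_n\to L$ strongly. The sequences $\nabla v^n-\nabla u$ and $\Sigma^n-\Sb$ tend weakly to $0$ in $L^2((0,T)\times\X)$. We apply Lemma \ref{bite}(a) to this pair. Along a subsequence, we obtain sets $Z_n$ with $|Z_n|\to0$ such that
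\[
b^n=(\nabla v^n-\nabla u)\one_{Z_n^c},\qquad f^n=(\Sigma^n-\Sb)\one_{Z_n^c}
\]
do not concentrate. The discarded parts tend to $0$ in $L^q$ by H\"older's inequality. In particular $b^n\wto0$ and $f^n\wto0$ in $L^2$.

\subsection{What the momentum equation gives}

\begin{lem}\label{stokes}
For every nonnegative $\phi\in C_c^\infty(Q)$,
\[
\limsup_n\int\phi\,\big(\nu|b^n|^2+b^n:f^n\big)\,dx\,dt\le0 .
\]
\end{lem}

\begin{proof}
Choose an open set $O\Subset\Omega$ such that $Q'=(0,T)\times O$ contains the support of $\phi$. For large $n$, the difference $w^n=u^n-u$ satisfies, against divergence free test fields supported in $Q'$,
\[
\partial_tw^n-\nu\Delta w^n=\dv(J_nf^n+e^n),
\]
where
\[
e^n=\one_O\big[J_n(\Sigma^n-\Sb-f^n)+(J_n\Sb-\Sb)-(u^n\otimes v^n-u\otimes u)\big].
\]
By \eqref{conv}, $e^n\to0$ in $L^q$. We decompose
\[
w^n=w_1^n+w_2^n+w_3^n,\qquad w_1^n=\mathcal K(J_nf^n),\quad w_2^n=\mathcal Ke^n .
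\]

\emph{Step 1: only $w_1^n$ matters.}
By \eqref{maxreg}, $w_2^n\to0$ in $L^q(0,T;W^{1,q})$. Also $w_1^n\wto0$ in $L^2(0,T;H^1)$, and its pressure $\pi^n$ is bounded in $L^2$. Since $\partial_tw_1^n$ is bounded in $L^2(0,T;H^{-1})$, we have $w_1^n\to0$ in $L^2(Q')$. It follows that $w_3^n\to0$ in $L^q(Q')$.

The functions $\omega_{ij}^n=\partial_iw^n_{3,j}-\partial_jw^n_{3,i}$ solve the heat equation in $Q'$. By interior regularity they tend to $0$ locally uniformly, with all their derivatives. As $w_3^n$ is divergence free, $\Delta w_{3,j}^n=\sum_i\partial_i\omega^n_{ij}$. The interior estimate for the Laplacian then gives $\nabla w_3^n\to0$ in $L^q_{loc}(Q')$.

Set $g^n=J_n\nabla w_1^n$. We have shown that $J_n\nabla w^n-g^n\to0$ in $L^q_{loc}(Q')$. Since $J_n\nabla w^n=\nabla v^n-J_n\nabla u$, we conclude that
\begin{equation}\label{bg}
b^n-g^n\to0\quad\text{in measure on the support of }\phi .
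\end{equation}

\emph{Step 2: local energy.}
Testing the equation for $w_1^n$ with $\phi w_1^n$ gives
\[
\int\phi\,(\nu\nabla w_1^n+J_nf^n):\nabla w_1^n=\int\frac{|w_1^n|^2}2\,\partial_t\phi-\int(\nu\nabla w_1^n+J_nf^n-\pi^n{\rm Id}):(w_1^n\otimes\nabla\phi).
\]
The right side tends to $0$. The operator $J_n$ is self-adjoint, and its commutator with $\phi$ has norm $O(1/n)$ on $L^2$. Moreover $|g^n|^2\le J_n|\nabla w_1^n|^2$, and $J_n\phi\to\phi$ uniformly. Therefore
\[
\limsup_n\int\phi\,\big(\nu|g^n|^2+g^n:f^n\big)\le0 .
\]
Finally,
\[
\nu|b^n|^2+b^n:f^n\le\nu|g^n|^2+g^n:f^n+(b^n-g^n):(2\nu b^n+f^n).
\]
The integral of the last term against $\phi$ tends to $0$, by \eqref{bg} and Lemma \ref{bite}(b).
\end{proof}

\subsection{Gronwall along the trajectories}

\begin{prop}\label{ident}
Along the chosen subsequence, $A^n\to A$ locally in measure on $Q$. Moreover $\Sb=\Sigma_u$ on $(0,T)\times\X$.
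\end{prop}

\begin{proof}
Let $G^n=L_nb^n$. This sequence does not concentrate and tends weakly to $0$ in $L^2$. Furthermore
\begin{equation}\label{AG}
A^n-(A+G^n)=L_n(\nabla v^n-\nabla u-b^n)+(L_n-L)\nabla u\to0\quad\text{in measure.}
\end{equation}
Fix $r>0$ and $t\le T$, and consider the set of labels
\[
E=E_r=\{y\in\Omega:\ |y|\le r,\ \ [h_0(y)]\le r,\ \ \|A(\cdot,y)\|_T\le r\},
\]
where the first condition is dropped on the torus. It has finite measure and does not depend on $n$.

\emph{Step 1: Lemma \ref{stokes} in Lagrangian coordinates.}
Put $\Theta^n=\nu|b^n|^2+b^n:f^n$ and $\chi_n=L_n^{-1}\one_{(0,t)\times E}$. By \eqref{Lconv}, the indicator functions $\chi_n$ converge to $\chi=L^{-1}\one_{(0,t)\times E}$ in $L^2$, hence in $L^1$. The flow of $u$ preserves $\Omega$, so $\chi$ vanishes outside $Q$. Thus $\chi$ is a limit in $L^1$ of functions $\phi\in C_c^\infty(Q)$ with $0\le\phi\le1$. For such $\phi$ and any $\lambda>0$,
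\[
\Big|\int(\chi_n-\phi)\,\Theta^n\Big|\le\lambda\|\chi_n-\phi\|_{L^1}+\int_{\{|\Theta^n|>\lambda\}}|\Theta^n| .
\]
The last term is small for large $\lambda$, uniformly in $n$, because $b^n$ and $f^n$ do not concentrate. Lemma \ref{stokes} therefore gives $\limsup_n\int\chi_n\Theta^n\le0$, that is,
\begin{equation}\label{lag}
\limsup_n\int_0^t\!\!\int_E\big(\nu|G^n|^2+G^n:L_nf^n\big)\le0 .
\end{equation}

\emph{Step 2: replacing the stress.}
We have
\[
L_nf^n-\big(S[A+G^n]-L\Sb\big)=L_n(f^n-\Sigma^n+\Sb)+\big(S[A^n]-S[A+G^n]\big)+(L-L_n)\Sb .
\]
The right side is bounded in $L^2$ by \eqref{SL2}. It tends to $0$ locally in measure, by \eqref{AG} and Lemma \ref{transfer}. So Lemma \ref{bite}(b) allows us to replace $L_nf^n$ by $S[A+G^n]-L\Sb$ in \eqref{lag}. Since $G^n\wto0$, we may also replace the fixed function $L\Sb$ by the fixed function $S[A]$. Hence
\[
\limsup_n\int_0^t\!\!\int_E\Big(\nu|G^n|^2+G^n:\big(S[A+G^n]-S[A]\big)\Big)\le0 .
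\]

\emph{Step 3: conclusion.}
For a.e.\ $y\in E$, apply Proposition \ref{mono} with $\eps=\nu/2$. The constant $\Lambda$ is independent of $y$ and $n$. By Fatou's lemma, the bounded nondecreasing function
\[
\mu(t)=\limsup_n\int_0^t\!\!\int_E|G^n|^2
\]
satisfies
\[
\frac\nu2\,\mu(t)\le\Lambda\int_0^t\mu(s)\,ds\qquad\text{for all }t\le T .
\]
So $\mu=0$. The sets $E_r$ increase to $\Omega$ up to a null set, and \eqref{AG} now shows that $A^n\to A$ locally in measure on $Q$.

By Lemma \ref{transfer} and \eqref{SL2}, $S[A^n]\wto S[A]$ in $L^2$. But $S[A^n]=L_n\Sigma^n\wto L\Sb$. Thus $\Sb=L^{-1}S[A]=\Sigma_u$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $h=h_u$. By uniqueness of the flow, this definition is consistent as $T$ varies. The function $h$ vanishes outside $\Omega$. By Section \ref{s-space}, Lemma \ref{stress}(a) and Proposition \ref{ident}, the pair $(u,h\psi_\infty)$ is a global weak solution.

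To prove \eqref{free}, fix $t$, take $T\ge t$, and write
\[
W_t[A^n]-W_t[A]=\int_0^tA^n:\big(S[A^n]-S[A]\big)\,ds+\int_0^t(A^n-A):S[A]\,ds .
\]
The first term is at most $\|A^n(\cdot,y)\|_T\,d_n(y)$ in absolute value. Here the first factor is bounded in $L^2(dy)$, and the second tends to $0$ locally in measure by Lemma \ref{transfer}. The second term tends to $0$ in $L^1$ on subsets of $\Omega$ of finite measure, by Lemma \ref{bite}(b). So $W_t[A^n]\to W_t[A]$ locally in measure. These functions are nonnegative, so Fatou's lemma and weak lower semicontinuity in \eqref{energy-n} give
\[
\frac12\|u(t)\|_{L^2}^2+\nu\int_0^t\|\nabla u\|_{L^2}^2+\int_\Omega W_t[A]\,dy\le\frac12\|u_0\|_{L^2}^2+\E_0 .
\]
Inserting \eqref{W} and changing variables, we obtain \eqref{free}. This proves (i).

Assume now \eqref{ini-log2}. We have $\Phi(s+a)\le C(1+s\log_+^2s)$ for $s\ge0$, and $\log_+h_0\le|\log(h_0/\rho_0)|+\log_+\bar\rho$. Therefore
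\[
N(h_0)\le C\big(1+\sqrt{\ell_0}\big)\le 2C\Big(1+\frac{\ell_0}{1+\sqrt{\ell_0}}\Big).
\]
By Lemma \ref{log2-lem}, there are a constant $C'$ and a function $\gamma\in L^1(\Omega)$ such that, for a.e.\ $y$,
\[
\sup_{t\le T}N(h[A](t,y))+\int_0^T\frac{\D(h[A])}{N(h[A])}(t,y)\,dt\le C'+\gamma(y).
\]
To get \eqref{log2}, we integrate this over the labels $y$ whose trajectories meet $K$ during $[0,T]$, and change variables. It only remains to check that these labels form a set of finite measure. This is clear if $|\Omega|<\infty$. If $\Omega=\R^D$, such a label either lies within distance $1$ of $K$ or satisfies $\int_0^T|Lu|(t,y)\,dt\ge1$. The latter set has measure at most $T\|u\|^2_{L^2(Q)}$. This proves (ii). \qed

\section{Approximate system}\label{s-app}

It remains to solve \eqref{app} for fixed $n$. Take $T=n$ and $\mathcal Y=L^2(0,T;L^2_\sigma(\Omega_n))$. For $w\in\mathcal Y$, the field $v=J_nw$ is divergence free on $\X$, and $w\mapsto v$ is a bounded linear map into $L^2(0,T;H^1\cap L^\infty)$. Let $\mathcal Tw=u$ be the solution of the linear problem
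\begin{equation}\label{lin}
\partial_tu+\dv(u\otimes v)-\nu\Delta u+\nabla p=\dv J_n\Sigma_v,\qquad u(0)=u_0^n .
\end{equation}
By \eqref{SL2}, $\Sigma_v\in L^2$. Galerkin's method gives a unique solution in
\[
L^2(0,T;H^1_\sigma(\Omega_n))\cap H^1(0,T;H^1_\sigma(\Omega_n)'),
\]
which stays bounded in this space when $w$ stays bounded in $\mathcal Y$. Since $\Omega_n$ is bounded, the Aubin--Lions lemma shows that $\mathcal T$ maps bounded subsets of $\mathcal Y$ to relatively compact ones.

The map $\mathcal T$ is continuous. Indeed, let $w_l\to w$ in $\mathcal Y$ and $v_l=J_nw_l$. By \eqref{Lconv}, $L_{v_l}\nabla v_l\to L_v\nabla v$ in $L^2$. Lemma \ref{transfer}, \eqref{SL2} and \eqref{Lconv} then give $\Sigma_{v_l}\wto\Sigma_v$ in $L^2$. So every limit point of $\mathcal Tw_l$ solves \eqref{lin}, and equals $\mathcal Tw$.

Finally, suppose that $w=\lambda\mathcal Tw$ with $0<\lambda\le1$. Put $u=\mathcal Tw$, so that $v=\lambda J_nu$. Testing \eqref{lin} with $u$ and using \eqref{W}, we find
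\[
\frac12\|u(t)\|_{L^2}^2\le\frac12\|u_0^n\|_{L^2}^2-\frac1\lambda\int_0^t\!\!\int_\X\Sigma_v:\nabla v\le\frac12\|u_0\|_{L^2}^2+\frac{\E_0}\lambda .
\]
Hence $\|w(t)\|_{L^2}^2\le\|u_0\|_{L^2}^2+2\E_0$, independently of $\lambda$. By Schaefer's fixed point theorem, $\mathcal T$ has a fixed point, which solves \eqref{app}. The proof of Theorem \ref{main} is complete.

\section{Conclusion}

The compactness argument uses three properties of the polymer stress: the entropy inequality with the resulting $L^2$ bound, the weak-to-strong continuity of Lemma \ref{dep}(a), and the almost monotonicity of Proposition \ref{mono}. Each concerns a linear equation in $(t,R)$ alone, and all $k>0$ are treated at once.

Two questions raised in \cite{M13} are not covered by this argument.
\begin{itemize}
\item \emph{Hookean dumbbells.} We used $|R|\le1$ in \eqref{S-I}. Without it, the free energy does not give us a stress in $L^2$.
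\item \emph{Vanishing diffusion in $x$.} With such a diffusion, the distribution is no longer determined by a single trajectory, so the representation \eqref{driven} is not available for the approximating sequence.
\end{itemize}

\end{document}
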